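# The central limit theorem for branching Brownian motion with selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $N$-particle branching Brownian motion, each birth causes the removal of the leftmost particle. The empirical distribution is known to converge to the solution of a free boundary problem. We determine the fluctuations around this limit. An i.i.d. representation is obtained which gives a functional central limit theorem on the whole real line. The leftmost particle is also shown to be asymptotically normal, with the anomalous variance $\log N/(\pi N)$. No assumption on the initial distribution is needed.

## 1. Introduction and main results

This paper is concerned with a population which is continually truncated from the left. Let $N$ particles start from independent positions with an arbitrary distribution function $F$ on $\mathbb R$. They perform independent standard Brownian motions, and each splits in two at rate one. At every split, the leftmost particle is removed. This is the $N$-BBM, a basic model for the noisy fronts of Brunet and Derrida (1997). Our targets are

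$$C_N(t,x)=N^{-1}\sum_{i=1}^N 1_{\{X_i(t)\le x\}}\qquad\text{and}\qquad m_N(t)=\min_i X_i(t).$$

The law of large numbers for $C_N$ is due to De Masi et al. (2019), following work of Durrett and Remenik (2011) on a related model. The limit solves

$$\partial_tC=\tfrac12\partial_x^2C+C-1\quad(x>L_t),\qquad C=\partial_xC=0\quad (x\le L_t).\tag{1.1}$$

We shall use Theorem 1.1 of Berestycki, Brunet and Penington (2019). In our notation, it says that for every $F$ there is a unique classical solution $(C,L)$ with $0\le C\le1$ and $C(t,\cdot)\to F$ at continuity points as $t\downarrow0$. The functions $L$, $C$ and $\partial_xC$ are continuous for $t>0$, and $\partial_xC\geq 0$.

Polynomial error bounds for systems of this type were given by Berestycki et al. (2022) and Bérard and Frénais (2023). For recent variants of the model, see Mercer (2026) and Atar, Mytnik and Schickentanz (2026). Maillard (2016) described the fluctuations of the front on the long time scale $\log^3N$. For the related Brownian bees, Siboni, Sasorov and Meerson (2021) predicted, by a formal Langevin calculation, that the edge has a variance of order $\log N/N$. To our knowledge, no distributional limit around (1.1) has been proved, either for $C_N$ or for $m_N$.

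We start from a self-consistency equation. Fix $s\ge0$, and let $(s_k,x_k)$ be the times and places of the removals. Let each particle removed after $s$ continue as an independent branching Brownian motion. Together with the selected particles, these form a system without selection, which we call the *free system*. Denote by $NS_N(t,x)$ its number of particles in $(x,\infty)$. With $B$ a standard Brownian motion and $P_t$ its semigroup, put

$$A_N(t,x)=\frac1N\sum_{s<s_k\le t}e^{t-s_k}P_{t-s_k}1_{(-\infty,x_k)}(x),\qquad A(t,x)=\int_s^te^{t-u}P_{t-u}1_{(-\infty,L_u]}(x)\,du.$$

If $\mathcal G$ is generated by the whole history of the selected particles, then

$$1-C_N+A_N=\mathbb E(S_N\mid\mathcal G).\tag{1.2}$$

The deterministic counterpart, verified in Lemma 3.1, is

$$1-C+A=S,\qquad S(t,\cdot)=e^{t-s}P_{t-s}(1-C(s,\cdot)).\tag{1.3}$$

Hence

$$C_N-C=Z+A_N-A,\qquad Z=S-\mathbb E(S_N\mid\mathcal G).\tag{1.4}$$

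The field $Z$ is a conditional expectation of an ordinary empirical process. The difficulty lies in $A_N-A$, which is of the same order as $Z$ and depends on the extreme particle.

Our approach loosely parallels the treatment of left-truncated data by Stute and Wang (2008), from which we borrow the picture of filling holes and the form of our representation. There, empty risk sets, or holes, prevent an expansion of the Lynden-Bell estimator. They add a small term to the risk function, show that this is harmless at the root-$n$ scale, and project the resulting expansion onto independent summands. Here, the particles in $(-\infty,x]$ play the role of a risk set. Every removal is charged to this set unless it is empty, so $C_N$ obeys a linear equation except at holes. We shall enclose $C_N$ between its linearization and a modified risk function, raised just enough to fill the holes, and then project onto independent families.

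To state the result, take $s=0$ and absorb the particles of the free system when they meet the deterministic curve $L$ at a positive time. Let $N\nu_N(t)$ be the number of survivors, and $NU_N^*(t,x)$ the number of those in $(x,\infty)$. Both $\nu_N$ and $U_N^*$ are averages of $N$ i.i.d. terms, with means $1$ and $1-C$ by Lemma 3.1. Under $\mathbf P_{t,x}$, let

$$\Gamma_u=(t-u,\,x+B_u),\qquad 0\le u<t-s,$$

be a backward path, independent of the particles. Let $\tau$ be its first entrance into $\{C=0\}$. Stopping times which do not occur before $t-s$ are set equal to $\infty$.

**Theorem 1.1.** *For every $F$ and $0<t_1<T$, we have*

$$1-C_N(t,x)=U_N^*(t,x)-\mathbf E_{t,x}\big[e^{\tau}(\nu_N(t-\tau)-1);\,\tau<\infty\big]+o_{\mathbb P}(N^{-1/2})$$

*uniformly in $t_1\le t\le T$ and $x\in\mathbb R$.*

**Corollary 1.1.** *The process $N^{1/2}(C_N-C)$ converges in distribution in $\ell^\infty([t_1,T]\times\mathbb R)$. The limit is the centered Gaussian field with the covariance of*

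$$U_1^*(t,x)-\mathbf E_{t,x}\big[e^{\tau}\nu_1(t-\tau);\,\tau<\infty\big].$$

*In particular, $N^{1/2}\int\varphi\,d[C_N(t,\cdot)-C(t,\cdot)]$ is asymptotically normal for every $\varphi$ of bounded variation.*

Since $C$ vanishes quadratically at $L_t$, Corollary 1.1 does not resolve the edge below the scale $N^{-1/4}$. Repeating the linearization on successively smaller scales yields our second theorem.

**Theorem 1.2.** *For every $F$ and every $T>0$,*

$$\Big(\frac{\pi N}{\log N}\Big)^{1/2}\big(m_N(T)-L_T\big)\to\mathcal N(0,1)\qquad\text{in distribution.}$$

*For finitely many distinct times, the convergence is joint and the limits are independent.*

***Remark 1.1.*** The limit depends neither on $F$ nor on $T$. Atoms and heavy tails are allowed; in particular, all particles may start at the origin. Times which grow with $N$ are not covered.

We close this section with the enclosure on which both theorems rest. For a stopping time $\sigma$, write

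$$H_\sigma f(t,x)=\mathbf E_{t,x}[e^\sigma f(\Gamma_\sigma);\,\sigma<\infty].$$

Given a bounded measurable $q\ge0$ which vanishes on $\{C>0\}$, let $\sigma$ be the time at which $\Gamma$ is killed at rate $q$. Define

$$\hat C=C+Z-H_\sigma Z,\qquad R=C_N-C-(Z-H_\tau Z).$$

Let $\tau_N$ be the smallest $t-s_k$, with $s<s_k\le t$, at which the path lies strictly to the left of $x_k$. Then $\Gamma_{\tau_N}$ is a hole: $C_N(\Gamma_{\tau_N})=0$. Finally, let $D(t,x)$ be the expected time which $\Gamma$ spends in $\{C=0\}$ before $\tau_N\wedge(t-s)$.

**Lemma 1.1.** *For every realization of the particles, $R\ge0$. If $q\hat C\le\frac12$ on $(s,T]\times\mathbb R$, then on this set*

$$C_N\le\hat C+H_{\tau_N}\hat C^-\qquad\text{and}\qquad R+\tfrac12D\le H_\tau\hat C+H_{\tau_N}\hat C^-,\tag{1.5}$$

*where $\hat C^-=\max(-\hat C,0)$.*

***Remark 1.2.*** Several other ingredients have earlier sources. Absorption at $L$ was used in the hydrodynamic work cited above. Ekström and Janson (2016) related such boundaries to optimal stopping. Soft killing is the penalization method of Bensoussan and Lions (1982), and the linearization of obstacle problems goes back to Mignot (1976). The sign-change argument in Lemma 3.2 originates with Kolmogorov, Petrovskii and Piskunov (1937); Berestycki and Tough (2024) applied it to (1.1). The iteration over scales is modeled on improvement of flatness, as in De Silva (2011).

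## 2. An example

Let $F$ have density $2xe^{-\sqrt2x}$ on $x>0$. Then $C(t,x)=F(x-\sqrt2t)$ is the slowest traveling wave, and $L_t=\sqrt2t$. Put

$$\psi_v(y)=\frac{y_+}{\sqrt{2\pi v^3}}e^{-y^2/2v},\qquad h_v(y)=\int_{-\infty}^y\psi_v(z)\,dz.$$

From $(t,L_t+y)$, $y>0$, the time $\tau$ has density $e^{-\sqrt2y-u}\psi_u(y)$ on $0<u<t$. Theorem 1.1 becomes

$$1-C_N(t,L_t+y)=U_N^*(t,L_t+y)-e^{-\sqrt2y}\int_0^t\psi_u(y)[\nu_N(t-u)-1]\,du+o_{\mathbb P}(N^{-1/2}).$$

The same kernel produces the constant in Theorem 1.2, for every $F$. Direct integration gives

$$\int 2y\,\psi_v(y)\,dy=1,\qquad\int2y\,\psi_v^2(y)\,dy=\frac1{2\pi v},\qquad h_v^2(\infty)=\frac1{2\pi v}.\tag{2.1}$$

By the first identity, $\psi_v$ measures a translation of the edge profile $y_+^2$. The other two quantities will turn out to be the variance rates due to motion and to branching at time $T-v$. Their sum, integrated over $1/N<v<1$, is $\pi^{-1}\log N$.

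## 3. Proofs

Throughout, $K$ denotes a constant which may change from line to line but does not depend on $N$. We fix the exponents

$$\alpha=1/100,\qquad\kappa=\alpha/16,\qquad\gamma=\kappa/1000.$$

The first two lemmas concern the deterministic limit.

**Lemma 3.1.** *Both $C$ and $\partial_xC$ are positive for $x>L_t$, equation (1.3) holds, and $\partial_xC$ is bounded on $[t_1,T]\times\mathbb R$. For a Brownian motion $X$ with initial distribution $F$,*

$$\mathbb P(X_t\le x,\ X_u>L_u\text{ for }0<u\le t)=e^{-t}C(t,x).\tag{3.1}$$

**Proof.** If $C(t,x)=0$ for some $x>L_t$, then $C(t,\cdot)$ vanishes on $(L_t,x)$. There $\partial_x^2C=0$, and $\partial_tC=0$ by minimality. This contradicts (1.1).

Let $\chi$ be smooth and convex, zero on $[0,\varepsilon]$ and of slope one beyond $2\varepsilon$. Then

$$(\partial_t-\tfrac12\partial_x^2)\chi(C)=\chi'(C)(C-1)-\tfrac12\chi''(C)(\partial_xC)^2.$$

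The $x$-integral of the last term is bounded in absolute value by $\sup\{\partial_xC:C\le2\varepsilon\}$, which tends to zero locally uniformly in $t>0$. Thus

$$\partial_tC=\tfrac12\partial_x^2C+C-1_{\{C>0\}}\tag{3.2}$$

in the sense of distributions. Duhamel's formula gives (1.3), the bound on $\partial_xC$, and $C(t,x)\to1$ as $x\to\infty$, uniformly for $t\le T$.

The density $\partial_xC$ solves $\partial_tf=\frac12\partial_x^2f+f$ to the right of $L$ and vanishes on $L$. It is positive by the strong maximum principle. By the Feynman–Kac formula and time reversal, a Brownian motion started at time $v>0$ from $C(v,\cdot)$ and killed on $L$ has subdistribution $e^{v-t}C(t,\cdot)$ at time $t$. By (1.3) with $s=0$, the law of $X_v$ dominates $e^{-v}C(v,dx)$. It is therefore within $v$ of $C(v,dx)$ in total variation. Let $v\downarrow0$ to get (3.1). □

**Lemma 3.2.** *On every interval $[t_1,T]\subset(0,\infty)$, the boundary $L$ is Lipschitz, and*

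$$|\partial_xC(t,L_t+y)-2y|\le Ky^2,\qquad y\ge0.\tag{3.3}$$

**Proof.** For $|c|>\sqrt2$, define $V_c=0$ on $(-\infty,0]$ and

$$V_c'(y)=2e^{-cy}\sinh(ky)/k\quad(y>0),\qquad k=(c^2-2)^{1/2}.$$

All translates of $V_c(x-ct)$ solve (3.2), and $V_c(y)=y^2+O(y^3)$ as $y\downarrow0$. Put $t_0=t_1/2$, and fix $t^*\in[t_1,T]$ and $0<\varepsilon<1$.

We first record a comparison principle. Let $w$ be the difference, in either order, of $C$ and such a wave on $[t_0,T]\times(-\infty,x^*]$. Assume that:

(i) $w>0$ on the side $x=x^*$;

(ii) for some $x_0$, $w(t_0,x)\le0$ for $x\le x_0$, and $w(t_0,x)>0$ for $x>x_0$;

(iii) for some $x_1$, $w(t^*,x_1)>0$, and $w(t^*,x)\ge0$ for $x\le x_1$.

We claim that $w\ge0$ for $t\ge t^*$. By (3.2), $e^uw(\Gamma_u)$ is a submartingale while $w>0$ and a supermartingale while $w<0$. By optional stopping, each point with $w\ne0$ is joined to the bottom or the side by a continuous backward path on which $w$ keeps its strict sign. Suppose that $w(t^*,x)<0$, so that $x>x_1$. The negative path from $x$ ends on the bottom, not to the right of $x_0$. The positive path from $x_1$ ends on the side, or on the bottom to the right of $x_0$. These paths must cross, which is impossible. Hence $w(t^*,\cdot)\ge0$. A negative path from a later time would have to pass time $t^*$, so the claim follows.

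Take first $w=C-V_c(x-L_{t^*}-\varepsilon-c(t-t^*))$. Choose $x^*>1+\max_{[t_0,T]}L$ with $C(\cdot,x^*)>1-e^{-T}/2$. As $c\to\infty$, we have $\sup V_c'\to0$, and $V_c(cv+y)\to1-e^{-v}$ uniformly for bounded $y$ and $0\le v\le T$. This gives (i) for large $c$. It also shows that the zeros of $w(t_0,\cdot)$ in $[L_{t_0},x^*]$ occur where $C(t_0,\cdot)$ lies in a fixed compact subset of $(0,1)$. There $\partial_xC$ is bounded below, so $\partial_xw>0$ at each such zero, and (ii) follows. Condition (iii) holds with $x_1=L_{t^*}+\varepsilon$.

Next, take $w=V_{-c}(x-L_{t^*}+\varepsilon+c(t-t^*))-C$. Since $V_{-c}(\infty)=\infty$, (i) holds for large $x^*$. For large $c$, the wave at time $t_0$ is positive only where $C\ge\frac12$. Since $V_{-c}'\ge cV_{-c}$ and $\partial_xC$ is bounded, (ii) follows. Condition (iii) holds with $x_1=L_{t^*}$.

In both cases, $c$ is independent of $t^*$ and $\varepsilon$. Letting $\varepsilon\downarrow0$, we obtain $|L_t-L_{t^*}|\le c(t-t^*)$ for $t\geq t^*$, and

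$$C(t^*,L_{t^*}+y)=y^2+O(y^3),\qquad0\le y\le1.$$

As $t_1$ was arbitrary, these bounds extend to a slightly larger time interval. For small $y$, the box $[t-y^2,t]\times[L_t+y/2,L_t+2y]$ lies in $\{C>0\}$. On it, $C-(x-L_t)^2$ is $O(y^3)$ and solves the heat equation with source $C=O(y^2)$. The interior gradient estimate yields (3.3) for small $y$. For the other $y$, use the boundedness of $\partial_xC$. □

Lemma 3.2 implies that soft killing acts quickly near the boundary. Suppose that $x\le L_t+d$, $d\geq0$. Suppose also that, during $[t-w,t]$, $L$ is $K$-Lipschitz and $q=\lambda$ on $\{C=0\}$. Then

$$\mathbf P_{t,x}(\sigma>w)\le K\big[(d+w)w^{-1/2}+(\lambda w)^{-1/2}\big].\tag{3.4}$$

Indeed, the path is in $\{C=0\}$ whenever $u\le w$ and $B_u\le-d-Kw$. The first term bounds the probability that $B$ does not reach this level by time $w/2$. The second comes from the arcsine law for the time spent below it during the next $w/2$ units.

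The following bound for free systems will be used on all scales.

**Lemma 3.3.** *Consider $N$ independent branching Brownian motions on $0\le v\le1$, with rate $\beta\le\beta_0$ and independent starting points $y_i$. Let $Y(v,y)$ be the number of particles in $(y,\infty)$ minus its mean. Fix $l\le\infty$, put $\omega_i=e^{-(y_i-l)_+}$, and let $\Omega\ge1+N\beta+\sum\mathbb E\omega_i$. Let $\Phi$ be the distribution function of the normalized measure $\sum\mathbb E(\omega_i\delta_{y_i})$ convolved with the standard Cauchy law. Then, for $0<\delta\le1$,*

$$\mathbb E\sup|v^\alpha Y(v,y)-v'^\alpha Y(v',y')|\le K\Omega^{1/2}(\delta^\kappa+\Omega^{-\kappa}).$$

*The supremum is over $y,y'\le l$ with $|v-v'|\le\delta$ and $|\Phi(y)-\Phi(y')|\le\delta$, and $K$ depends only on $\beta_0$.*

Note that $\Phi$ is 1-Lipschitz. The choice $\delta=1$, $v'=0$ also bounds $\sup v^\alpha|Y|$.

**Proof.** Let $n_i(v)$ be the size of family $i$, and $n_i(v,y)$ its number of particles in $(-\infty,y]$. Then $v^\alpha Y$ is the centered sum of

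$$f_i=v^\alpha(n_i(v)-1)-v^\alpha n_i(v,y).$$

Put $a=\alpha/4$. We claim that, for each rectangle $I$ with sides at most $\delta$ in the coordinates $(v,\Phi(y))$, $y\le l$,

$$\sum_i\mathbb E(\operatorname{osc}_If_i)^p\le K_p\,\Omega\,\delta^a,\qquad p\ge1.\tag{3.5}$$

For the first part of $f_i$, this follows because the $p$th moment of the number of births in a time interval of length $\delta$ is at most $K_p\beta\delta$.

The second part vanishes unless the family reaches $(-\infty,l]$. Given $y_i$, this has probability at most $K\omega_i^4$. All moments of $n_i(1)$ are bounded. If $I$ starts at a time $v<\delta^{1/4}$, the factor $v^\alpha$ therefore gives (3.5). Otherwise, note that $v^\alpha$ varies by at most $\delta^\alpha$, and that $n_i(v,y)$ is constant on $I$ unless the family visits $I$ or has a birth during its time span. Given $y_i$, this has a probability

$$p_i\le K\big[\delta+(\delta/v)^{1/2}+\mathbb P(y_i+B_v\in I'\mid y_i)\big],$$

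where $I'$ is the spatial side of $I$. The density of $B_v$ is at most $Kv^{-1/2}$ times the Cauchy density. Hence $\sum\mathbb E\omega_ip_i\le K\Omega\delta^{3/8}$. By Hölder's inequality, the contribution to (3.5) is at most $K_p\sum\mathbb E\omega_ip_i^{1/2}\le K_p\Omega\delta^{3/16}$. This proves the claim.

Now take $p=16/a$ and chain along dyadic grids down to a mesh of order $\Omega^{-1/a}$. By (3.5) and Rosenthal's inequality, the largest increment of $\Omega^{-1/2}v^\alpha Y$ between neighbors at mesh $\delta'$ has $L^p$-norm at most

$$K\delta'^{-2/p}\big(\delta'^{a/2}+\Omega^{1/p-1/2}\big).$$

On a cell of the finest grid, the oscillation is at most $\Omega^{-1/2}\sum(\operatorname{osc}f_i+\mathbb E\operatorname{osc}f_i)$. This has $L^p$-norm $O(\Omega^{-1/2})$, so its maximum over all cells has norm $O(\Omega^{-3/8})$. Summation over $\delta'\le2\delta$ gives the bound $K(\delta^{3a/8}+\Omega^{-1/4})$. □

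By Jensen's inequality, the same bounds hold for conditional expectations of $Y$. Because of the weight $v^\alpha$, we must show that the backward path is rarely stopped near time zero.

**Lemma 3.4.** *For small $v_0$, uniformly in $t_1\le t\le T$ and $x\in\mathbb R$,*

$$\mathbf P_{t,x}(t-v\le\tau<\infty)\le Kv^{1/4},\qquad v\le v_0.$$

*If $s=N^{-3/4}$, the same bound holds for $\tau_N$ and all dyadic $v\in[s,v_0]$, outside an event of probability at most $K(v_0+N^{-1/4})$.*

**Proof.** The number of removals in $(v,2v]$ is Poisson with mean $Nv$. The number of free particles at time $2v$ whose ancestral path on $[0,2v]$ oscillates by more than $v^{1/4}$ has mean at most $KNv^2$. Distinct removed particles have distinct free descendants. Hence, except with probability $K(v+(Nv)^{-1})$, some particle removed in $(v,2v]$ has oscillation at most $v^{1/4}$. These exceptional probabilities sum to the stated bound.

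The ancestors of this particle survived all earlier removals. Its place of removal is therefore at least $M-v^{1/4}$, where $M=\max\{x_k:s_k\le v\}$. On $\{t-v\le\tau_N<\infty\}$, the backward path takes both a value $\ge M-v^{1/4}$ and a value $\le M$ during the time interval $[0,2v]$. Its position at time $2v$ has a bounded density and is independent of its subsequent increments. The event thus has probability at most $K(v^{1/4}+v^{1/2})$.

For $\tau$, put $M=\sup_{0<u\le v}L_u$. By (3.1), $X$ is absorbed in $(v,2v]$ with probability $e^{-v}-e^{-2v}$. For small $v$, this exceeds the probability of an oscillation larger than $v^{1/4}$ on $[0,2v]$. So $L_u\ge M-v^{1/4}$ for some $u\in(v,2v]$, and the same argument applies. □

We also need a martingale form of (1.2). Fix $(t,x)$ and put $f_u(y)=e^{t-u}\mathbb P(y+B_{t-u}>x)$. Let $B_i$ and $\Pi_i$ be the Brownian motion and the compensated Poisson clock of particle $i$. Apply Itô's formula to $\sum_if_u(X_i(u))+\sum_{s<s_k\le u}f_{s_k}(x_k)$. Since $\partial_uf+\frac12f''+f=0$, we obtain

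$$N\,\mathbb E(S_N(t,x)\mid\mathcal G)=\sum_if_s(X_i(s))+\int_s^t\sum_{i\text{ selected}}\big[f_u'(X_i)\,dB_i+f_u(X_i)\,d\Pi_i\big],\tag{3.6}$$

with integrands evaluated at $u-$.

**Proof of Theorem 1.1 and Corollary 1.1.** Write $Z^0$ for the field $Z$ with $s=0$. After Brownian scaling, Lemma 3.3 applies with $l=\infty$, $\Omega=KN$ and a function $\Phi$ not depending on $N$. Thus $N^{1/2}t^\alpha Z^0$ is stochastically bounded and asymptotically equicontinuous in $(t,\Phi)$.

Apply Lemma 1.1 with $s=N^{-3/4}$ and $q=\lambda1_{\{C=0,\,t\ge t_0\}}$, where $t_0$ is small and $\lambda$ is large. There are $O_{\mathbb P}(N^{1/4})$ removals before $s$, so (1.4) gives $Z=Z^0+O_{\mathbb P}(N^{-3/4})$ uniformly. Outside an event of arbitrarily small probability, we may assume that $|Z|\le Kt^{-\alpha}N^{-1/2}$ and that the bounds of Lemma 3.4 hold.

The function $H_\sigma Z$ vanishes for $t\le t_0$ and is bounded by $Kt_0^{-\alpha}N^{-1/2}$. Hence $q\hat C\le\frac12$ for large $N$, and $|\hat C-C|\le Kt^{-\alpha}N^{-1/2}$ for $t\le2t_0$. By Lemma 3.4, stopping points with $t\le2t_0$ contribute at most $Kt_0^{1/4-\alpha}N^{-1/2}$ to the bound for $R$ in (1.5). This $K$ is independent of $t_0$ and $\lambda$.

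A stopping point with $t>2t_0$ contributes only if $C=0$ or $\hat C<0$ there. In either case, $C=O(N^{-1/2})$, and so $x\le L_t+O(N^{-1/4})$ by Lemma 3.2. Its contribution is at most $e^T|Z-H_\sigma Z|$. By (3.4) with $w=\lambda^{-1/2}$, the time $\sigma$ tends to zero in probability, uniformly over such points, as first $N\to\infty$ and then $\lambda\to\infty$. By equicontinuity, so does $N^{1/2}|Z-H_\sigma Z|$.

Now let $t_0\downarrow0$, and use Lemma 3.4 again to restore the stopping points in $(0,s]$. This gives

$$C_N-C=Z^0-H_\tau Z^0+o_{\mathbb P}(N^{-1/2})\tag{3.7}$$

uniformly on $[t_1,T]\times\mathbb R$. In particular, $C_N\to C$ uniformly on all such sets, in probability.

It remains to project onto independent summands. Define $A_N^*$ like $A_N$, but from the particles absorbed at $L$, and put $Z^*=S-U_N^*-A_N^*$. This is an average of centered i.i.d. fields. It is also a conditional expectation of $S-S_N$, so it satisfies the same bounds as $Z^0$. Formula (3.6) holds for it with the unabsorbed particles in place of the selected ones. If $\Delta_u$ is the symmetric difference of these two populations, then

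$$N\,\mathbb E(Z^0-Z^*)^2(t,x)=\int_0^t\mathbb E\,\frac1N\sum_{i\in\Delta_u}(f_u'^2+f_u^2)(X_i(u))\,du.\tag{3.8}$$

Fix $0<v<u<t$ and $\delta>0$. With probability tending to one, all removals during $[v,u]$ occur at or below $L+\delta$. An unabsorbed particle which is not selected must then descend from a particle removed before $v$, or have come within $\delta$ of $L$ during $[v,u]$. The first class has expected size at most $Nve^T$. The expected size of the second, divided by $N$, does not depend on $N$ and tends to zero with $\delta$.

Both populations have size $N+o_{\mathbb P}(N)$. Hence $|\Delta_u|/N\to0$ in probability, and in mean by uniform integrability. For fixed $u<t$, the functions $f_u$ and $f_u'$ are bounded. The integrand in (3.8) is dominated by its analog for the free system, whose integral is at most $N\operatorname{Var}S_N(t,x)=\operatorname{Var}S_1(t,x)$. Therefore (3.8) tends to zero.

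Together with equicontinuity, this yields $\sup t^\alpha|Z^0-Z^*|=o_{\mathbb P}(N^{-1/2})$. Also, $N^{1/2}t^\alpha Z^*$ converges in distribution to a Gaussian field in the supremum norm. By Lemma 3.4, $f\mapsto f-H_\tau f$ is a bounded map from the norm $\sup t^\alpha|f|$ into $\ell^\infty([t_1,T]\times\mathbb R)$. We may thus replace $Z^0$ by $Z^*$ in (3.7), and weak convergence follows.

Finally, $Z^*=1-C-U_N^*+A-A_N^*$. Both $A$ and $A_N^*$ are expectations of rewards collected by $\Gamma$ inside $\{C=0\}$, so $H_\tau A=A$ and $H_\tau A_N^*=A_N^*$. On $\{C=0\}$ we have $U_N^*=\nu_N$. This gives the stated representation. □

We now turn to the edge. Let $\theta\le\frac12$ and $r_0$ be small positive constants, chosen below. From here on, put

$$r_j=r_0\theta^j,\qquad t_j=T-r_j^2,\qquad\rho_j=r_jN^{1/2},\qquad\|f\|=\sup_y\frac{|f(y)|}{1+y_+^2}.$$

Let $J$ be the last index with $\rho_J\ge(\log N)^{1/8}$. We track the displacement of the edge by random shifts $a_j$. Starting from $a_0=0$, define

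$$W_j(y)=\frac{N^{1/2}}{r_j}\big[C_N(t_j,L_{t_j}+a_j+r_jy)-C(t_j,L_{t_j}+r_jy)\big],$$

$$d_j=\int\psi_1W_j\,dy,\qquad a_{j+1}=a_j-N^{-1/2}d_j.$$

Define $\tilde W_j$ like $W_j$, with $t_{j+1}$ in place of $t_j$ but with the same $a_j$ and $r_j$. The noise of step $j$ is

$$\xi_j=-N^{-1/2}\int_{t_j}^{t_{j+1}}e^{t_{j+1}-u}\sum_{i\text{ selected}}\big[\psi_{T-u}(X_i-L_{t_j}-a_j)\,dB_i+h_{T-u}(X_i-L_{t_j}-a_j)\,d\Pi_i\big].$$

Denote its predictable quadratic variation by $\langle\xi_j\rangle$. Let $Q_v$ be the semigroup of Brownian motion killed on $(-\infty,0]$. It is symmetric, and $Q_v\psi_{v'}=\psi_{v+v'}$. Constants may now depend on $\theta$, but not on $j$ or on the small number $r_0$.

**Lemma 3.5.** *Let $N$ be large and $j<J$. Condition on the past at $t_j$, and assume that $\|W_j\|\le\rho_j^\gamma$. There is a random function $G_j$ with*

$$\mathbb E\|G_j\|\le K,\qquad\mathbb E\Big|\int\psi_{\theta^2}G_j\,dy-\xi_j\Big|\le K(r_j^\kappa+\rho_j^{-\kappa}),\tag{3.9}$$

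*such that, with probability at least $1-K\rho_j^{-\gamma}$,*

$$\|\tilde W_j-Q_{1-\theta^2}W_j-G_j\|\le K(r_j\|W_j\|+\rho_j^{-\gamma})\tag{3.10}$$

*and*

$$|\langle\xi_j\rangle-\pi^{-1}\log\theta^{-2}|\le K(r_j+\rho_j^{-\gamma}).\tag{3.11}$$

**Proof.** Translate the particles by $-a_j$, take $s=t_j$, and drop the index $j$. Use the coordinates $(v,y)$ given by

$$t=s+r^2v,\qquad x=L_s+ry,\qquad0\le v\le v_1=1-\theta^2.$$

The boundary becomes a curve $b(v)$ with $b(0)=0$ and $|b'|\le Kr\le\frac12$. Put $c=C/r^2$ and $c_N=C_N/r^2$. By Lemma 3.2, $c(v,b(v)+y)=y_+^2+O(ry_+^3)$. By (1.4),

$$z:=N^{1/2}Z/r=e^{r^2v}P_vW+g,\qquad g=-\rho^{-1}\mathbb E(Y\mid\mathcal G),$$

with $Y$ as in Lemma 3.3 and $\beta=r^2$. Initially, at most $K\rho^2(1+y_+^2)$ particles lie to the left of $y$. We may therefore take $\Omega=K\rho^2l^2$ for $l\ge1$. On $\{y\le l\}$, the supremum of $v^\alpha|g|$ then has mean at most $Kl$. The modulus of continuity of $v^\alpha g$ at distance $\delta$ has mean at most $Kl(\delta^\kappa+\rho^{-\kappa})$. Summing over dyadic $l$, we get

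$$\mathbb E\sup_vv^\alpha\|g(v,\cdot)\|\le K.\tag{3.12}$$

*The linear terms.* Write $v(\tau)$ for the time coordinate of the stopping point, with value $\infty$ if there is none. For a path started at time $v_1$,

$$\mathbf P(v(\tau)\le v)\le Kv^{1/2}.\tag{3.13}$$

Indeed, for $v\le\frac14$, its position at time $2v$ has a bounded density. On the event in question, this position lies within $Kv$ plus the subsequent oscillation of the origin. Define

$$G(y)=(g-H_\tau g)(v_1,b(v_1)+y).$$

The first part of (3.9) follows from (3.12) and (3.13).

Relative to $b$, the backward path has a deterministic drift of size $O(r)$. Its Girsanov density is therefore within $Kr$ of one in $L^2$. The contribution of $W$ to $(z-H_\tau z)(v_1,b(v_1)+y)$ is $e^{r^2v_1}$ times the expectation of $W$ at the end of the path, on $\{\tau=\infty\}$. By Cauchy–Schwarz, it differs from $Q_{v_1}W$ by at most $Kr\|W\|$ in the norm $\|\cdot\|$.

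Let $G^\flat$ be defined like $G$, with $b$ replaced by zero. Use the modulus of $g$ at distance $Kr$ to move its arguments, the Girsanov bound to change the law of $\tau$, and (3.13) to integrate the weights $v^{-\alpha}$ and $v^{-2\alpha}$. This gives

$$\mathbb E|G(y)-G^\flat(y)|\le K(1+y_+)(r^\kappa+\rho^{-\kappa}).$$

Now insert (3.6) into $\int\psi_{\theta^2}G^\flat\,dy$. The stochastic Fubini theorem applies, since the mixing measures are finite and $g$ is bounded in $L^2$. Subtracting the boundary term replaces the heat kernel in $f_u'$ by the killed kernel. Since $Q_v\psi_{v'}=\psi_{v+v'}$, the result is exactly $\xi$. This proves (3.9).

*The remainder.* Put $v_0=\rho^{-3/2}$. By Markov's and Chebyshev's inequalities, the following hold outside an event of probability $K\rho^{-\gamma}$:

(a) the supremum in (3.12) is at most $\rho^\gamma$;

(b) on $\{y\le2\}$, the modulus of $v^\alpha g$ at distance $\rho^{-1/8}$ is at most $\rho^{\gamma-\kappa/8}$;

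(c) there are at most $2\rho^{1/2}$ removals before $v_0$;

(d) the part of $\langle\xi\rangle$ accrued before $v_0$ is at most $\rho^{-1}$.

For (d), note that this part has mean at most $Kv_0$, by comparison with the free system.

Move the starting time $s$ to $v_0$. By (c) and (1.4), this changes $z$ by $O(\rho^{-1/2})$. Put $\eta=\rho^{-\kappa/32}$, and kill at the rescaled rate $\rho^{1/2}$ on $\{c=0,v\ge\eta\}$. Let $\hat z=z-H_\sigma z$, so that $\hat C/r^2=c+\hat z/\rho$. By (a),

$$\|z(v,\cdot)\|\le K\rho^\gamma v^{-\alpha}\le K\rho^{1/40}.$$

Also, $H_\sigma z$ vanishes for $v\le\eta$ and is bounded by $K\rho^\gamma\eta^{-\alpha}$. Hence $|\hat z|\le K\rho^{1/40}$ on $\{y\le2\}$, and the hypothesis of Lemma 1.1 holds. With $D$ measured in rescaled time, the lemma gives

$$0\le N^{1/2}R/r+\tfrac12\rho D\le H_\tau|\hat z|+H_{\tau_N}|\hat z|.\tag{3.14}$$

Since $R\ge0$, we have $c_N\ge c-K\rho^{-39/40}>0$ at $y=b(v)+\rho^{-1/3}$. By monotonicity, all holes lie to the left of this curve. So do all stopping points in (3.14). It follows that, for $v>v_0$,

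$$D\le K\rho^{-39/40},\qquad\|c_N(v,\cdot)-c(v,\cdot)\|\le K\rho^{-39/40}.\tag{3.15}$$

We now improve the bound in (3.14) at time $v_1$. From a stopping point with $v\ge2\eta$, (3.4) gives $\mathbf P(\sigma>\rho^{-1/3})\le K\rho^{-1/12}$. The probability of a displacement larger than $\rho^{-1/8}$ within time $\rho^{-1/3}$ is of smaller order. On $\{v\ge\eta,y\le2\}$, the first derivatives of $e^{r^2v}P_vW$ are bounded by $K\rho^\gamma/\eta$. Together with (b), this shows that at such a point

$$|\hat z|\le K\big(\eta^{-2}\rho^{\gamma-\kappa/8}+\rho^{1/40-1/12}\big)\le K\rho^{-\gamma}.$$

At stopping points with $v<2\eta$, we only use $|\hat z|\le K\rho^\gamma v^{-\alpha}$. Suppose that $v(\tau_N)\le v$. Then either the path spends all of $[v,2v]$ in $\{c=0\}$, or it is to the right of $b$ at some time in $[v,2v]$ and later to the left of $b+\rho^{-1/3}$. By (3.15) and the argument for (3.13),

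$$\mathbf P(v(\tau_N)\le v)\le K\big(\rho^{-39/40}/v+v^{1/2}+\rho^{-1/3}\big).$$

This is at most $Kv^{1/2}$ for $v\ge\rho^{-1/2}$. By monotonicity, the probability is at most $Kv^{1/6}$ for all $v\ge v_0$. Hence the points with $v<2\eta$ contribute at most $K\rho^\gamma\eta^{1/6-\alpha}\le K\rho^{-\gamma}$ to (3.14).

Moving $s$ back changes $z-H_\tau z$ at time $v_1$ by at most $K(\rho^{-1/2}+\rho^\gamma v_0^{1/2-\alpha})$. This proves (3.10).

*The quadratic variation.* In the present coordinates,

$$\langle\xi\rangle=\int_0^{v_1}e^{2r^2(v_1-v)}\int\big(\psi_{1-v}^2+r^2h_{1-v}^2\big)(y)\,c_N(v,dy)\,dv.$$

Since $r^2c_N(v,\infty)=1$, the inner integral equals

$$h_{1-v}^2(\infty)-\int\big(\psi_{1-v}^2+r^2h_{1-v}^2\big)'(y)\,c_N(v,y)\,dy.$$

For $v>v_0$, (3.15) and Lemma 3.2 allow us to replace $c_N$ by $y_+^2$, at a cost of $O(r+\rho^{-\gamma})$. By (2.1), the result is $[\pi(1-v)]^{-1}+O(r^2)$. Integrate over $v$ and use (d) to obtain (3.11). □

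On the last scale, a counting argument suffices.

**Lemma 3.6.** *The probability that $\|W_J\|\le\rho_J^\gamma$ and $|m_N(T)-L_{t_J}-a_J|>2\rho_J^2N^{-1/2}$ tends to zero.*

**Proof.** Use the coordinates of the previous proof with $j=J$. We must show that the final minimum lies in $[-2\rho,2\rho]$. Initially, there are at most $\rho^{1+\gamma}$ particles in $(-\infty,0]$, at least $3\rho^2$ in $(-\infty,2]$, and at most $K\rho^2(1+y_+^2)$ in $(-\infty,y]$. With probability tending to one, the following hold on $[t_J,T]$:

(a) the number of removals lies between $\rho^2/2$ and $2\rho^2$;

(b) the particles starting in $(-\infty,0]$ have fewer than $\rho^2/2$ free descendants at $T$;

(c) each free line of descent starting at $y$ stays within $(\rho+y_+)/2$ of $y$.

The first assertion concerns a Poisson variable with mean $\rho^2$. The other two follow from first moments and Gaussian tails.

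By (a), some particle starting in $(-\infty,2]$ has a selected descendant at $T$. By (c), this descendant lies to the left of $2\rho$.

Suppose that a selected particle ends to the left of $-2\rho$. By (c), its whole line of descent lies to the left of $-\rho$. So all removals took place to the left of $-\rho$. Again by (c), all removed particles descend from $(-\infty,0]$. This contradicts (a) and (b). □

**Proof of Theorem 1.2.** Suppose that $\|W_j\|\le\rho_j^\gamma$ and that (3.10) holds. Then $|d_j|\le K\|W_j\|$. Put $z=\theta y-d_j/\rho_j$. By the definitions,

$$\theta W_{j+1}(y)=\tilde W_j(z)+\frac{N^{1/2}}{r_j}\big[C(t_{j+1},L_{t_{j+1}}+r_jz)-C(t_{j+1},L_{t_{j+1}}+r_j\theta y)\big].$$

By (3.3) and (3.10), this becomes

$$\theta W_{j+1}(y)=Q_{1-\theta^2}W_j(z)-2d_jz_++G_j(z)+O\big((r_j\|W_j\|+\rho_j^{-\gamma})(1+z_+^2)\big).\tag{3.16}$$

The function $Q_{1-\theta^2}W_j$ vanishes for $z\le0$. Its right derivative at zero is

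$$2\int\psi_{1-\theta^2}W_j\,dy=2d_j+O(\theta^2\|W_j\|).$$

Taylor's formula for $z\le1$ and the growth bound for $z\ge1$ give

$$|Q_{1-\theta^2}W_j(z)-2d_jz_+|\le K_0\|W_j\|(\theta^2+z_+^2),$$

where $K_0$ is an absolute constant. For large $N$, we have $z_+\le\theta(1+y_+)$. Therefore

$$\|W_{j+1}\|\le(3K_0\theta+Kr_0)\|W_j\|+K(1+\|G_j\|).\tag{3.17}$$

Choose first $\theta$ and then $r_0$ such that $3K_0\theta+Kr_0\le\frac12$.

Next, integrate (3.16) against $\theta^{-1}\psi_1(y)\,dy=\psi_{\theta^2}(z+d_j/\rho_j)\,dz$. Dropping the shift $d_j/\rho_j$ in the kernel costs at most $K\rho_j^{-\gamma}(1+\|G_j\|)$. The first two terms then cancel, because $\int\psi_{\theta^2}Q_{1-\theta^2}W_j=d_j$ and $\int2z\psi_{\theta^2}=1$. Hence

$$\Big|d_{j+1}-\int\psi_{\theta^2}G_j\,dz\Big|\le Kr_j\|W_j\|+K\rho_j^{-\gamma}(1+\|G_j\|).\tag{3.18}$$

By Corollary 1.1, $\|W_0\|=O_{\mathbb P}(1)$. Fix $M$. Let $E_j$ be the event that $\|W_0\|\le M$ and that $\|W_i\|\le\rho_i^\gamma$, (3.10) and (3.11) hold for all $i<j$. This event is determined by the past at $t_j$. By (3.9), (3.17) and induction,

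$$\mathbb E(\|W_j\|;E_j)\le M+K,\qquad j\le J.$$

Markov's inequality and Lemma 3.5 give

$$\mathbb P(E_0\setminus E_J)\le(M+K)\sum_{j<J}\rho_j^{-\gamma}\to0.$$

Moreover, by (3.9) and (3.18),

$$\sum_{j<J}\mathbb E(|d_{j+1}-\xi_j|;E_J)\le K(1+M)\sum_{j<J}(r_j^\kappa+\rho_j^{-\gamma})=O(1).$$

As $M$ is arbitrary, we conclude that $\|W_J\|=O_{\mathbb P}(1)$ and $N^{1/2}a_J=-\sum_{j<J}\xi_j+O_{\mathbb P}(1)$. Lemma 3.6 and the Lipschitz continuity of $L$ now yield

$$N^{1/2}(m_N(T)-L_T)=-\sum_{j<J}\xi_j+O_{\mathbb P}\big((\log N)^{1/4}\big).$$

The sum is the terminal value of a square integrable martingale with jumps bounded by $K/\rho_J$. By (3.11), its predictable quadratic variation is

$$\pi^{-1}\log(r_0^2/r_J^2)+O_{\mathbb P}(1)=\pi^{-1}\log N+O_{\mathbb P}(\log\log N).$$

The martingale central limit theorem states that uniformly vanishing jumps and convergence in probability of the predictable variation to a constant imply a normal limit with that variance; see Jacod and Shiryaev (2003), Chapter VIII. This proves the first assertion.

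For several distinct times, choose $r_0$ so small that the intervals $[T-r_0^2,T]$ are disjoint. The corresponding martingales are then orthogonal, and the same theorem applies to their linear combinations. □

**Proof of Lemma 1.1.** In terms of the backward path,

$$A_N(t,x)=\frac1N\,\mathbf E_{t,x}\sum_{s<s_k\le t}e^{t-s_k}1_{\{x+B_{t-s_k}<x_k\}},\qquad A(t,x)=\mathbf E_{t,x}\int_0^{t-s}e^u1_{\{C(\Gamma_u)=0\}}\,du.$$

By the strong Markov property,

$$A_N\ge H_\tau A_N,\qquad A_N=H_{\tau_N}A_N,\qquad A=H_\tau A.$$

Since $C(\Gamma_\tau)=0$, (1.4) gives $A_N-A\ge H_\tau(C_N-Z)\ge-H_\tau Z$. This is the inequality $R\ge0$.

Put $\hat A=A-H_\sigma Z$, so that $C_N-\hat C=A_N-\hat A$. The Feynman–Kac identity for killing at rate $q$ reads

$$H_\sigma Z(t,x)=\mathbf E_{t,x}\int_0^{t-s}e^u\,[q(Z-H_\sigma Z)](\Gamma_u)\,du.$$

Since $qC=0$, the function $\hat A$ has the same form as $A$, with $1_{\{C=0\}}$ replaced by $1_{\{C=0\}}-q\hat C\ge\frac121_{\{C=0\}}$. Consequently, $\hat A\ge H_{\tau_N}\hat A+\frac12D$. As $C_N(\Gamma_{\tau_N})=0$, we obtain

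$$C_N-\hat C+\tfrac12D\le H_{\tau_N}(C_N-\hat C)\le H_{\tau_N}\hat C^-.$$

Finally, no killing occurs before $\tau$, so $H_\sigma Z=H_\tau H_\sigma Z$. Hence

$$R=C_N-\hat C+H_\tau(Z-H_\sigma Z)=C_N-\hat C+H_\tau\hat C,$$

and (1.5) follows. □
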